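\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Permutation Snarks with Boundedly Many\\ Cyclic $5$-Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\equiv 2\pmod 8$ with $n\ge 34$ we construct a cyclically $5$-edge connected permutation snark of order $n$ in which no permutation $2$-factor is contained in a circuit double cover. The snark can be chosen to have at most $18$ cyclic $5$-edge cuts, and for $n\ge 50$ to have only ten circuits of length $5$. Without these two restrictions the construction gives $n^{n/8-o(n)}$ non-isomorphic examples.
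\end{abstract}

\section{Introduction and main result}

By a \emph{circuit} we mean a connected $2$-regular graph. A family of circuits of a graph which covers each edge exactly twice is a \emph{circuit double cover} (CDC). It \emph{contains} a $2$-factor if every circuit of the $2$-factor belongs to the family. A $2$-factor of a cubic graph is a \emph{permutation $2$-factor} if it is the union of two chordless circuits, and a cubic graph which has one is a \emph{cycle permutation graph}. A \emph{permutation snark} is a cycle permutation graph which is a snark.

For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$. The \emph{sides} of this cut are $S$ and its complement, and the cut is \emph{cyclic} if both sides contain a circuit. A graph is \emph{cyclically $5$-edge connected} if each of its cyclic cuts has at least five edges.

Brinkmann et al.\ \cite{BGHM} showed by computer that, apart from the Petersen graph, the smallest cyclically $5$-edge connected permutation snarks have order $34$. H\"agglund and Hoffmann-Ostenhof \cite{HH} constructed such snarks for all orders $n\equiv 10\pmod{24}$, each with one specified permutation $2$-factor which lies in no CDC. M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} obtained cyclically $5$-edge connected permutation snarks of all orders $n\equiv 2\pmod 8$ with $n\ge 34$, so existence for these orders is known. The CDC property does not follow from it. Indeed, Goedgebeur, Renders and Van Overberghe \cite{GRV} found that only $448$ of the $736$ cyclically $5$-edge connected permutation snarks of order $42$ have a permutation $2$-factor which lies in no CDC.

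We obtain the CDC property for all these orders and for all permutation $2$-factors at once. Moreover, our graphs can be made cyclically $6$-edge connected up to a bounded number of exceptional cuts. In contrast, every step of the recursion in \cite{HH} attaches three further pieces of the Petersen graph, each along a cyclic $5$-edge cut.

The main theorem follows from Theorems \ref{cdc} and \ref{conn} and Corollaries \ref{few} and \ref{many}.

\begin{theorem}\label{main}
Let $n\equiv 2\pmod 8$ and $n\ge 34$. Let $\mathcal G_n$ be the class of cyclically $5$-edge connected permutation snarks of order $n$ in which no permutation $2$-factor is contained in a CDC.

\smallskip
\noindent$(1)$ Some graph in $\mathcal G_n$ has at most $18$ cyclic $5$-edge cuts, each of which has a side with at most $27$ vertices. If $n\ge 50$, this graph has exactly $15$ cyclic $5$-edge cuts and exactly ten circuits of length $5$.

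\smallskip
\noindent$(2)$ $\mathcal G_n$ contains at least $n^{n/8}/\gamma^{\,n}$ pairwise non-isomorphic graphs, where $\gamma$ is an absolute constant.
\end{theorem}

By \cite{BGHM}, the bound $n\ge 34$ cannot be lowered to $26$ or $18$. The theorem falls short of two natural goals. We do not decide whether there is a permutation snark of order $6$ modulo $8$. We also do not decide whether there is one of girth at least $6$, and in particular whether there is a cyclically $6$-edge connected one. Lower bounds for the order of such graphs are given in \cite{GRV}.

The following conjectures were refuted in \cite{BGHM}, and \cite{HH} gives counterexamples for one residue class modulo $24$ (modulo $12$ for the last one). Corollary \ref{conj} gives counterexamples for three times as many orders.

\begin{conjecture}[\cite{Z}]\label{c1}
The Petersen graph is the only cyclically $5$-edge connected permutation snark.
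\end{conjecture}

\begin{conjecture}[\cite{J,Z}]\label{c2}
In a cyclically $5$-edge connected cubic graph other than the Petersen graph, any set of disjoint circuits extends to a CDC. In particular, this holds for the two circuits of a permutation $2$-factor.
\end{conjecture}

\begin{conjecture}[Fleischner, see \cite{HH}]\label{c3}
Apart from the bad loop and the bad $K_5$, every transition system of an essentially $6$-edge connected $4$-regular graph admits a compatible cycle decomposition.
\end{conjecture}

Our graphs are assembled from four pieces in the circular manner of \cite{HH}, and the colour argument for Theorem \ref{cdc} is a shortened form of the one given there. In \cite{HH} all four pieces come from cyclically $5$-edge connected snarks. Here one of them comes from a tower of dot products \cite{I} of Petersen graphs, and the path which is removed from the tower crosses a cyclic $4$-edge cut. For part (1), each level of the tower is placed so as to destroy the short circuits of the level before it. Destroying short circuits by later attachments is an idea familiar from Kochol's snarks of large girth \cite{K}.

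\section{Definitions and proofs}

Given a permutation $2$-factor $F$, the edges outside $F$ are called the \emph{spokes} of $F$. Every vertex is incident with one spoke, and every spoke joins the two circuits of $F$.

\begin{definition}
Let $R$ and $B$ be words over an alphabet $\Sigma$, each of which contains every letter exactly once. The graph $G(R,B)$ has two vertices $x$ and $x'$ for every $x\in\Sigma$. It consists of a circuit through the vertices $x$ in the order given by $R$, a circuit through the vertices $x'$ in the order given by $B$, and the spokes $xx'$.

An \emph{interval} of a word is a set of consecutive letters. An \emph{arc} is a non-empty proper subset of $\Sigma$ which is consecutive when the word is read cyclically.
\end{definition}

Every cycle permutation graph, with any chosen permutation $2$-factor, can be written in this form. For instance,
\begin{equation}\label{pet}
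G(t\,y_1y_2y_3y_4,\;t\,y_3y_1y_4y_2)
\end{equation}
is the Petersen graph. The next lemma extends the description of cyclic $4$-edge cuts in \cite{HH}; cuts of size $4$ and $5$ are also analysed in \cite{MS}.

\begin{lemma}\label{cut}
Let $|\Sigma|\ge 6$. For a vertex set $S$ of $G(R,B)$ put $P=\{x\in\Sigma: x\in S\}$ and $P'=\{x\in\Sigma:x'\in S\}$. Then $\delta(S)$ is a cyclic cut with at most five edges if and only if $P$ is an arc of $R$, $P'$ is an arc of $B$, and
\[
|P\sd P'|\le 1,\qquad |P\cap P'|\ge 2,\qquad |\Sigma\setminus(P\cup P')|\ge 2 .
\]
In this case $\delta(S)$ consists of two edges from each of the two circuits and of $|P\sd P'|$ spokes.
\end{lemma}

\begin{proof}
Let $\delta(S)$ be cyclic with at most five edges. If one side misses one of the two circuits, then this side is the vertex set of the other circuit, and $|\delta(S)|=|\Sigma|>5$. So each circuit has a positive even number of edges in $\delta(S)$, and both numbers must be $2$. Thus $P$ and $P'$ are arcs.

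For any two arcs $P$ and $P'$, the spokes in $\delta(S)$ are those of the letters in $P\sd P'$. Each side consists of two paths and some spokes between them, so it contains a circuit if and only if it contains two spokes. This proves both directions.
\end{proof}

\begin{definition}
A \emph{compatible colouring} of a permutation $2$-factor $F$ assigns colours, from a set of any size, to the edges of $F$ so that adjacent edges get different colours and the two ends of every spoke see the same pair of colours. We say that the spoke \emph{carries} both colours of this pair, and that an edge of $F$ carries its own colour. A cycle permutation graph is \emph{incompatible} if none of its permutation $2$-factors has a compatible colouring.
\end{definition}

The edges carrying a given colour form a $2$-regular subgraph. Hence
\begin{equation}\label{par}
\text{every colour is carried by an even number of edges of each cut.}
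\end{equation}

\begin{lemma}\label{basic}
An incompatible graph is not $3$-edge colourable, and none of its permutation $2$-factors is contained in a CDC.
\end{lemma}

\begin{proof}
Let $F$ be a permutation $2$-factor. A proper $3$-edge colouring restricts to a compatible colouring of $F$. If a CDC contains $F$, colour every edge of $F$ by the second circuit of the CDC through it. At a vertex of degree $3$, each pair of edges lies in exactly one circuit of the CDC. So the two colours seen at a vertex are the two distinct circuits through its spoke, and the colouring is compatible.
\end{proof}

The following fact is well known.

\begin{lemma}\label{P10}
The Petersen graph is incompatible.
\end{lemma}

\begin{proof}
Suppose that a permutation $2$-factor has a compatible colouring. On each of its two circuits, five of the ten pairs of spokes are consecutive. No pair is consecutive on both, since the girth is $5$. So any two spokes are consecutive on one of the circuits and carry a common colour. By \eqref{par}, no colour is carried by all five spokes. Pairwise intersecting $2$-sets without a common element have a union of size $3$. Hence only three colours occur. Giving each spoke the colour it does not carry yields a proper $3$-edge colouring of the Petersen graph, a contradiction.
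\end{proof}

The operation in the next lemma is a dot product with the Petersen graph.

\begin{lemma}\label{ins}
Let $G=G(R,B)$ be incompatible with $|\Sigma|\ge5$. Let $G^+$ be obtained by inserting $y_1y_2y_3y_4$ anywhere into $R$ and $y_3y_1y_4y_2$ anywhere into $B$, where the $y_j$ are new letters. Then $G^+$ is incompatible.
\end{lemma}

\begin{proof}
Let $S$ be the set of the eight new vertices. Then $\delta(S)$ is a cyclic $4$-edge cut, with one edge at each of $y_1,y_4,y_2',y_3'$. Suppose that some permutation $2$-factor $F$ of $G^+$ has a compatible colouring. Apply Lemma \ref{cut} with respect to $F$. It shows that $\delta(S)\subseteq E(F)$ and that each circuit of $F$ meets $S$ in a path with four vertices.

The ends of such a path have no common neighbour in $S$. A common neighbour on the same path would give a chord, and one on the other path would be incident with two spokes. Now $y_2$ is adjacent to $y_1$ and $y_2'$, and $y_1'$ is adjacent to $y_1$ and $y_3'$. Hence one path joins $y_1$ to $y_4$ and the other joins $y_2'$ to $y_3'$.

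Let $\alpha_1,\alpha_2$ be the colours of the cut edges at $y_1,y_4$, and let $\beta_1,\beta_2$ be those at $y_2',y_3'$. If $\alpha_1\ne\alpha_2$, then $\{\alpha_1,\alpha_2\}=\{\beta_1,\beta_2\}$ by \eqref{par}. Keep only $S$, attach the first two cut edges to a new vertex $t$ and the other two to a new vertex $t'$, and add $tt'$. This gives a compatible colouring in the graph \eqref{pet}, contrary to Lemma \ref{P10}.

So $\alpha_1=\alpha_2$, and $\beta_1=\beta_2$ by \eqref{par}. Replace each of the two paths, together with its two cut edges, by a single edge of the common colour. We obtain $G$ with a compatibly coloured permutation $2$-factor, a contradiction.
\end{proof}

A \emph{Stirling permutation} of order $k\ge0$ is a word $\pi$ containing each of $1,\dots,k$ twice, such that for every $i$ all entries between the two copies of $i$ exceed $i$ \cite{GS}. These words arise from the empty word by inserting $11,22,\dots,kk$ in turn at arbitrary positions. So there are $1\cdot3\cdots(2k-1)\ge k!$ of them.

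\begin{definition}\label{H}
Let $\pi$ be a Stirling permutation of order $k$. We use the letters $s$, $t$ and $a_j,b_j,c_j,d_j,x^i_j$, where $1\le j\le4$ and $1\le i\le k$. Let $W$ be obtained from $\pi$ by replacing, for every $i$, the first copy of $i$ by $x^i_1x^i_2$ and the second by $x^i_3x^i_4$. Put
\begin{align*}
X&=a_2a_3a_4\,W,\\
Y&=x^1_3x^1_1\;x^2_3x^2_1\cdots x^k_3x^k_1\;a_3a_1\;a_4a_2\;x^k_4x^k_2\cdots x^2_4x^2_2\;x^1_4x^1_2,\\
R&=a_1\;b_2b_4b_1b_3\;X\;c_4c_3c_2\;d_3d_1d_4d_2\;c_1,\\
B&=b_1\;c_2c_4c_1c_3\;b_2b_3b_4\;d_4d_3d_2\;Y\;d_1,
\end{align*}
and define
\[
Q_\pi=G(t\,a_1X,\;t\,Y),\qquad H_\pi=G(s\,R,\;s\,B).
\]
\end{definition}

The graph $H_\pi$ has $8k+34$ vertices. From now on $R$ and $B$ denote the words of Definition \ref{H}, and $\Sigma$ is the alphabet of $H_\pi$.

\begin{corollary}\label{Q}
$Q_\pi$ is incompatible.
\end{corollary}

\begin{proof}
Write $x^{k+1}_j=a_j$. Keep only $t$ and the letters with upper index at most $i$ in the two words defining $Q_\pi$. For $i=1$ this gives the Petersen graph \eqref{pet}. The step from $i-1$ to $i$ is the operation of Lemma \ref{ins}.
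\end{proof}

We now describe $H_\pi$ as a ring of four pieces. Order $a,b,c,d$ cyclically, and write $y^+$ and $y^-$ for the successor and the predecessor of $y$.

\begin{definition}\label{ring}
Let $\Sigma_a$ consist of all letters $a_j$ and $x^i_j$. For $y\in\{b,c,d\}$ let $\Sigma_y=\{y_1,y_2,y_3,y_4\}$. Let $\lambda$ and $\mu$ be the first and the last letter of $Y$, and let $\nu$ be the last letter of $X$. Define vertices $p_y$ and edges $e_y,f_y,g_y,h_y,r_y$ of $H_\pi$ by
\[
\begin{array}{c|c|ccccc}
y&p_y&e_y&f_y&g_y&h_y&r_y\\ \hline
a&a_1&sa_1&a_1a_1'&a_1b_2&a_2b_3&\nu c_4\\
b&b_1'&s'b_1'&b_1'b_1&b_1'c_2'&b_2'c_3'&b_4'd_4'\\
c&c_1&sc_1&c_1c_1'&c_1d_2&c_2d_3&\nu c_4\\
d&d_1'&s'd_1'&d_1'd_1&d_1'\mu'&d_2'\lambda'&b_4'd_4'
\end{array}
\]
Finally, set
\[
N_y=\{x,x':x\in\Sigma_y\}\setminus\{p_y\},\qquad U_y=\{g_{y^-},h_{y^-}\},\qquad V_y=\{f_y,h_y\}.
\]
\end{definition}

The following properties are read off from the words.

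\begin{itemize}
\item[(R1)] The edge $e_y$ joins $p_y$ to $s$ for $y=a,c$ and to $s'$ for $y=b,d$. The edges $f_y$ and $g_y$ join $p_y$ to $N_y$ and to $N_{y^+}$, respectively, and $h_y$ joins $N_y$ to $N_{y^+}$. The edge $r_a=r_c$ joins $N_a$ to $N_c$, and $r_b=r_d$ joins $N_b$ to $N_d$. Every other edge except $ss'$ lies inside some $N_y$.
\item[(R2)] $\delta(N_y)=U_y\cup V_y\cup\{r_y\}$ is a cyclic $5$-edge cut.
\item[(R3)] Keep only $N_y$, add a path $uwv$, and attach the edges of $U_y$ to $u$, the edge $r_y$ to $w$, and the edges of $V_y$ to $v$. The resulting graph $Q^y$ is incompatible.
\item[(R4)] For $y\in\{b,c,d\}$, the graph induced by $N_y$ is the union of three paths $z_1z_0z_2$, $z_1v_1u_1z_2$ and $z_1u_2v_2z_2$. The edges of $U_y$ leave it at $u_1,u_2$, those of $V_y$ at $v_1,v_2$, and $r_y$ at $z_0$.
\end{itemize}

In (R3), $Q^a=Q_\pi$ with $(u,w,v)=(t',t,a_1)$, and the other three graphs are Petersen graphs. In (R4) with $y=c$, the three paths are $c_3c_4c_4'$, $c_3c_2c_2'c_4'$ and $c_3c_3'c_1'c_4'$. For $y=b,d$, primed and unprimed vertices change roles.

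\emph{Reversing the ring} means exchanging the names of $N_b$ and $N_d$, of $p_a$ and $p_d$, of $p_b$ and $p_c$, and of $s$ and $s'$, and renaming the edges according to (R1). This turns the edges $f_y$ into the edges $g_y$ and exchanges the two pairs $U$ and $V$ of each piece. It preserves (R1)--(R4). Up to the end of the proof of Theorem \ref{cdc} we use only these four properties and the fact that $|\Sigma|\ge 17$.

\begin{lemma}\label{neg}
Let $F$ be any permutation $2$-factor of $H_\pi$, and let $y\in\{b,c,d\}$. Then one of the pairs $U_y,V_y$ is \emph{closed} and the other is \emph{open}, in the following sense.

The closed pair consists of the two edges of $F$ which leave a four-vertex path of $F$ inside $N_y$. The open pair consists of a spoke and an edge of $F$. This edge, the edge $r_y$, and the end of this spoke outside $N_y$ all lie on the circuit of $F$ which does not contain the closed pair.
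\end{lemma}

\begin{proof}
By Lemma \ref{cut}, $\delta(N_y)$ contains exactly one spoke of $F$, and the two circuits of $F$ meet $N_y$ in paths with four and three vertices. The end $q\in N_y$ of that spoke lies on the longer path. The three inner vertices of the two paths are $q,z_1,z_2$, so each path contains one of $z_1,z_2$.

Both neighbours of $q$ in $N_y$ lie on its path, so $q\ne z_0$. The automorphisms of the graph in (R4) are transitive on $\{u_1,u_2,v_1,v_2\}$ and preserve its partition into $\{u_1,u_2\}$ and $\{v_1,v_2\}$. So we may assume that $q=v_2$.

The longer path then begins with $u_2v_2z_2$. The shorter path has the middle vertex $z_1$, so it does not contain $u_1$. Hence the paths are $u_2v_2z_2u_1$ and $v_1z_1z_0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{allF}
Let $F$ be any permutation $2$-factor of $H_\pi$. After reversing the ring if necessary, $ss'$ and the four edges $f_y$ are spokes of $F$, one circuit of $F$ contains $e_y,g_y,h_y,r_y$ for $y=a,c$, and the other contains these edges for $y=b,d$.
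\end{lemma}

\begin{proof}
Let $y\in\{b,c\}$. If $V_y$ and $U_{y^+}$ were both closed, then $F$ would contain a circuit of length $9$ through $p_y$, which is too short. Suppose that both are open. If $h_y\in E(F)$, then $f_y$ and $g_y$ are two spokes at $p_y$, which is impossible. If $h_y$ is a spoke, then $f_y$ and $g_y$ lie on the circuit of $F$ through $p_y$. By Lemma \ref{neg}, applied to $N_y$ and to $N_{y^+}$, so do both ends of $h_y$, which is again impossible.

Thus exactly one of $V_y$ and $U_{y^+}$ is open. After reversing the ring if necessary, $U_b,U_c,U_d$ are closed and $V_b,V_c,V_d$ are open. For $y=a,b,c$, the edges $g_y$ and $h_y$ therefore lie on a common circuit of $F$. It follows that $f_b,f_c$ are spokes and that $e_b,e_c\in E(F)$.

Let $C_1$ be the circuit of $F$ containing $e_c,g_c,h_c$, and let $C_2$ be the other one. Lemma \ref{neg} for $N_c$ gives $r_c\in E(C_1)$ and $g_b,h_b\in E(C_2)$, and so $e_b\in E(C_2)$. The same lemma for $N_b$ gives $r_b\in E(C_2)$ and $g_a,h_a\in E(C_1)$.

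Now $s$ is on $C_1$ and $s'$ is on $C_2$. So $ss'$ is a spoke, $e_a\in E(C_1)$ and $e_d\in E(C_2)$. Hence $f_a$ is a spoke. By Lemma \ref{cut}, the cut $\delta(N_a)=\{f_a,h_a,r_a,g_d,h_d\}$ contains two edges of $C_2$. These must be $g_d$ and $h_d$, and so $f_d$ is a spoke.
\end{proof}

\begin{theorem}\label{cdc}
$H_\pi$ is incompatible. In particular, it is not $3$-edge colourable, and none of its permutation $2$-factors is contained in a CDC.
\end{theorem}

\begin{proof}
Suppose that a permutation $2$-factor $F$ has a compatible colouring $\varphi$. We may assume that $F$ is as in Lemma \ref{allF}. Put
\[
D_y=\{\varphi(g_y)\}\sd\{\varphi(h_y)\},\qquad T_y=\{\varphi(e_y)\}\sd D_y .
\]
The spoke $f_y$ carries $\varphi(e_y)$ and $\varphi(g_y)$. So \eqref{par}, applied to $\delta(N_y)$, gives
\begin{equation}\label{T}
T_y\sd\{\varphi(r_y)\}=D_{y^-}.
\end{equation}

We claim that $D_{y^-}\ne\emptyset$ implies $|T_y|=3$. By Lemma \ref{allF}, the edges of $F$ which meet $N_y$, together with $wv$, form a permutation $2$-factor of $Q^y$ in which $uw$ and $f_y$ are spokes. If $|T_y|\ne3$, then $\varphi(h_y)$ is one of the two colours carried by $f_y$, and $T_y=\{\tau\}$, where $\tau$ is the other one. Give $wv$ the colour $\tau$. Then $v$ sees the two colours of $f_y$, and by \eqref{T} both $u$ and $w$ see the two colours of $D_{y^-}$. This is a compatible colouring in $Q^y$, contrary to (R3). The claim is proved.

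Since $|T_y|=3$ implies $D_y\ne\emptyset$, two cases remain.

\smallskip
\emph{Case 1.} $D_y=\emptyset$ for all $y$.

Then $\varphi(e_y)=\varphi(r_y)$ by \eqref{T}. As $r_a=r_c$, the adjacent edges $e_a$ and $e_c$ have the same colour, a contradiction.

\smallskip
\emph{Case 2.} $|D_y|=2$ and $|T_y|=3$ for all $y$.

Then $\varphi(e_y)\in T_y\setminus D_y$, and $T_{y^+}=D_y\cup\{\varphi(r_{y^+})\}$ by \eqref{T}. Therefore
\begin{equation}\label{imp}
\varphi(e_y)=\varphi(e_{y^+})\quad\text{implies}\quad \varphi(e_y)=\varphi(r_{y^+}).
\end{equation}
Since $ss'$ is a spoke, $\{\varphi(e_a),\varphi(e_c)\}=\{\varphi(e_b),\varphi(e_d)\}$. So the hypothesis of \eqref{imp} holds for both $y=a$ and $y=c$, or for both $y=b$ and $y=d$. In the first case $\varphi(e_a)=\varphi(r_b)=\varphi(r_d)=\varphi(e_c)$. In the second case $\varphi(e_b)=\varphi(r_c)=\varphi(r_a)=\varphi(e_d)$. Either way two adjacent edges have the same colour, a contradiction.

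\smallskip
The last assertion of the theorem follows from Lemma \ref{basic}.
\end{proof}

We return to the names of Definition \ref{H} and determine all small cyclic cuts. For a vertex set $S$, let $I(S)$ be the set of letters $x$ with $x,x'\in S$.

\begin{proposition}\label{list}
Every cyclic cut of $H_\pi$ with at most five edges has exactly five edges. It has a side $S$ with $s,s'\notin S$ such that $I=I(S)$ is one of the following sets:
\begin{itemize}
\item[(i)] $\{y_2,y_4\}$, $\{y_3,y_4\}$ or $\{y_2,y_3,y_4\}$, where $y\in\{b,c,d\}$;
\item[(ii)] a pair of letters which are at distance $2$ in $X$ and consecutive in $Y$;
\item[(iii)] an interval of $X$ containing $a_3$ and $a_4$, such that $I\cup\{a_1\}$ is an interval of $Y$.
\end{itemize}
Conversely, each such $I$ arises from exactly one cyclic $5$-edge cut, and $|S|=2|I|+1$.
\end{proposition}

\begin{proof}
Let $\delta(S)$ be a cyclic cut with at most five edges, and let $P,P'$ be as in Lemma \ref{cut}. Then $I=P\cap P'$ has at least two letters.

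\smallskip
\emph{Step 1. The spoke $ss'$ is not in the cut.}

Otherwise we may assume, by passing to the other side, that $P=I\cup\{s\}$ and $P'=I$. Put $J=\Sigma\setminus P$. Then $I$ is an interval of $B$, $J$ is an interval of $R$, and $|J|\ge2$.

If $c_1\notin I$, then $I$ is an initial interval of $R$ and contains $a_1$ and $b_2$. It then contains $d_2$, which lies between them in $B$. Hence $J\subseteq\{c_1\}$, a contradiction.

If $a_1\notin I$, then $I$ is a final interval of $R$ and contains $c_1$ and $d_2$. It then contains $b_2$, which lies between them in $B$. Hence $J\subseteq\{a_1\}$, a contradiction.

So $a_1,c_1\in I$. The letters $b_3,b_4,d_3,d_4$ lie between these two in $B$, so they belong to $I$. Since $I$ is a proper interval of $B$, the set $J$ contains $b_1$ or $d_1$. But all neighbours of $b_1$ and $d_1$ in $R$ belong to $I$. Thus $|J|=1$, a contradiction.

\smallskip
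We now choose the side $S$ with $s,s'\notin S$. Then $P$ is an interval of $R$ and $P'$ is an interval of $B$. Consequently:
\begin{itemize}
\item[$(*)$] At most one letter outside $I$ lies between two letters of $I$ in $R$ or in $B$. If there is such a letter, it is the only element of $P\sd P'$. Then the cut has five edges, it is determined by $I$, and $|S|=2|I|+1$.
\end{itemize}

\emph{Step 2. $I$ is contained in one class $\Sigma_y$.}

In $R$, the triple $a_2a_3a_4$ separates $\Sigma_b$ from $\Sigma_c\cup\Sigma_d$, and $c_4c_3c_2$ separates $\Sigma_d$ from $\Sigma_a\cup\Sigma_b$. In $B$, the triple $b_2b_3b_4$ separates $\Sigma_c$ from $\Sigma_d\cup\Sigma_a$, and $d_4d_3d_2$ separates $\Sigma_a$ from $\Sigma_b\cup\Sigma_c$. By $(*)$, if $I$ meets $\Sigma_{y^+}$ and one of the two classes other than $\Sigma_y$ and $\Sigma_{y^+}$, then $I$ also meets $\Sigma_y$. Repeated use of this rule shows that if $I$ meets two classes, then it meets all four.

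Suppose that it does. Then $P$ contains the letters of $X\,c_4c_3c_2$, and $P'$ contains those of $b_2b_3b_4\,d_4d_3d_2$. As $|P\sd P'|\le1$, the set $I$ contains $y_2$ or $y_4$ for each $y\in\{a,b,c,d\}$.

In $R$, the letter $b_1$ lies between $b_2b_4$ and $a_2$, and $d_1$ lies between $c_2$ and $d_4d_2$. So $b_1,d_1\in P$. In $B$, the letter $c_1$ lies between $c_2c_4$ and $b_2$, and $a_1$ lies between $d_2$ and $a_4a_2$. So $a_1,c_1\in P'$. Hence $s$ is the only letter outside $P\cup P'$, contrary to Lemma \ref{cut}.

\smallskip
\emph{Step 3. The cuts with $I\subseteq\Sigma_y$.}

In one of the two words, $y_1$ is separated from the rest of $\Sigma_y$ by all letters of $\Sigma_{y^+}$. So $y_1\notin I$ by $(*)$.

Let $y\ne a$. Up to reversal, one word contains $y_2y_3y_4$ and the other contains $y_2y_4y_1y_3$. So $(*)$ excludes $I=\{y_2,y_3\}$, and $I$ is as in (i). The exceptional letter in $(*)$ is $y_3$ for $I=\{y_2,y_4\}$, and it is $y_1$ for the other two sets.

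Let $y=a$. Then $I$ consists of letters of $X$. Call a letter odd or even according to its lower index. Odd and even letters alternate in $X$. In $Y$, all odd letters precede all even letters, and $a_1$ is the last odd letter.

If all letters of $I$ have the same parity, then a letter of the other parity lies between any two of them in $X$. By $(*)$, $I$ is as in (ii). If both parities occur in $I$, then $a_1$ lies between two letters of $I$ in $Y$. By $(*)$, $P=I$ and $P'=I\cup\{a_1\}$. The neighbours $a_3,a_4$ of $a_1$ in $Y$ then belong to $I$, and $I$ is as in (iii).

In every case the exceptional letter in $(*)$ exists, so the cut has five edges and is determined by $I$. Conversely, for each set in (i)--(iii), adding this letter in the appropriate word gives sets $P,P'$ which satisfy Lemma \ref{cut}.
\end{proof}

\begin{theorem}\label{conn}
$H_\pi$ is a cyclically $5$-edge connected permutation snark.
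\end{theorem}

\begin{proof}
Combine Theorem \ref{cdc} and Proposition \ref{list}. The girth is at least $5$, since the edges leaving a shorter circuit would form a cyclic cut with at most four edges.
\end{proof}

\begin{corollary}\label{few}
Let $\pi=1\,2\cdots k\,k\cdots2\,1$. The number of cyclic $5$-edge cuts of $H_\pi$ is $12$ if $k=0$, $18$ if $k=1$, and $15$ if $k\ge2$. Each of them has a side with at most $27$ vertices. If $k\ge2$, then $H_\pi$ has exactly ten circuits of length $5$.
\end{corollary}

\begin{proof}
Here
\[
X=a_2a_3a_4\;x^1_1x^1_2\cdots x^k_1x^k_2\;x^k_3x^k_4\cdots x^1_3x^1_4 .
\]
For every $k$ we have the nine sets of type (i), the set $\{a_2,a_4\}$ of type (ii), and the sets $\{a_3,a_4\}$ and $\{a_2,a_3,a_4\}$ of type (iii). These twelve sets are the only ones which contain no letter $x^i_j$. Now let $k\ge1$.

The remaining pairs at distance $2$ in $X$ are
\[
\{a_3,x^1_1\},\quad\{a_4,x^1_2\},\quad\{x^k_1,x^k_3\},\quad\{x^k_2,x^k_4\},
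\]
and pairs of the form $\{x^i_j,x^{i+1}_j\}$. Among them, $\{x^k_1,x^k_3\}$ and $\{x^k_2,x^k_4\}$ are consecutive in $Y$. The pair $\{a_3,x^1_1\}$ is consecutive in $Y$ only for $k=1$, and the others never are.

Any remaining set $I$ of type (iii) contains $x^1_1$. Suppose that it also contains $x^1_2$, the last letter of $Y$. Then it contains all even letters of $Y$, including the first and the last letter of $X$. So $I$ consists of all letters of $X$, and $S=N_a$. If $x^1_2\notin I$, then $I$ is $\{a_3,a_4,x^1_1\}$ or $\{a_2,a_3,a_4,x^1_1\}$. These two sets are of type (iii) exactly when $k=1$.

So there are $12+3=15$ cuts for $k\ge2$, and three more for $k=1$. The complement of $N_a$ has $27$ vertices, and in all other cases $|S|\le9$.

Finally, the circuits of length $5$ correspond to the cyclic $5$-edge cuts with a side of five vertices, that is, to the sets with $|I|=2$. For $k\ge2$ there are ten of these.
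\end{proof}

\begin{corollary}\label{many}
There is a constant $\gamma$ such that, for every $n=8k+34$, at least $n^{n/8}/\gamma^{\,n}$ of the graphs $H_\pi$ of order $n$ are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
Fix a cubic graph $G$ of order $n$. An isomorphism $H_\pi\to G$ maps the sequence of vertices $sR$ to a path with $n/2$ vertices. There are at most $3n\,2^{n/2-2}$ such paths in $G$.

The path determines the image of the second circuit and the image of $s'$. The word $B$ depends only on $k$. So after one of the two directions of this circuit has been chosen, the names of all vertices of $G$ are determined, and hence so is $\pi$.

Thus at most $3n\,2^{n/2-1}$ Stirling permutations give a graph isomorphic to $G$. Since there are at least $k!=n^{n/8}e^{-O(n)}$ Stirling permutations of order $k$, the corollary follows.
\end{proof}

This completes the proof of Theorem \ref{main}. The reduction to $4$-regular graphs below is the one used in \cite{HH}.

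\begin{corollary}\label{conj}
For every $k\ge0$, Conjectures \ref{c1} and \ref{c2} have a counterexample of order $8k+34$, and Conjecture \ref{c3} has a counterexample of order $4k+17$.
\end{corollary}

\begin{proof}
By Theorems \ref{cdc} and \ref{conn}, $H_\pi$ is a counterexample to the first two conjectures.

Contract all spokes $xx'$ of $H_\pi$. The result is a $4$-regular graph of order $4k+17$ which is the union of two edge-disjoint hamiltonian circuits. As transitions take the pairs of consecutive edges on these circuits. A compatible cycle decomposition would give a compatible colouring in $H_\pi$, by colouring each edge with the cycle which contains it. So there is no such decomposition.

Every cut of the $4$-regular graph has a positive even number of edges on each hamiltonian circuit. A cut with fewer than six edges and at least two vertices on each side would therefore give, by Lemma \ref{cut}, a cyclic $4$-edge cut of $H_\pi$. Hence the $4$-regular graph is essentially $6$-edge connected.
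\end{proof}

\end{document}
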